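\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Asymptotically abelian flows]{Asymptotically abelian flows on classifiable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A flow $\alpha$ on a $C^*$-algebra is asymptotically abelian when $\|[\alpha_t(a),b]\|\to 0$ as $|t|\to\infty$ for all $a$ and $b$. The condition dates from the 1960s, \cite{DKR}, \cite{Ru}. In this or a stronger form it is the standard hypothesis in theorems on return to equilibrium and on the stability of KMS states; see \cite{HKT} and Section 5.4 of \cite{BR}. It has nevertheless remained unclear which simple $C^*$-algebras can carry such a flow. We prove that the Jiang-Su algebra $\mathcal Z$ and the Cuntz algebras $\mathcal O_2$ and $\mathcal O_\infty$ can. More generally, so can every unital classifiable $C^*$-algebra whose unit splits off from the $K$-theory in a way compatible with the traces. The rest of $K_0$, the group $K_1$ and the trace simplex are arbitrary, and $\mathbb R$ can be replaced by $\mathbb R^d$.

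In several classes the condition is also necessary, and there the existence problem is settled completely. For example, a unital Kirchberg algebra in the UCT class, with finitely generated $K_0$ and a unit class of infinite order, has an asymptotically abelian flow if and only if the unit generates a direct summand of $K_0$. We do not settle the problem for all classifiable algebras. Our method says nothing about $\mathcal O_n$ for $3\leq n<\infty$, or about existence when a trace takes irrational values on $K_0$.

In discrete time there are many examples, such as the shifts on infinite tensor products and the automorphisms coming from Smale spaces, \cite{Pu}. Suspending one of them gives an asymptotically abelian flow, but on a mapping torus, which is not simple. The possibility of interpolating the shift of a spin chain by a flow has been examined in \cite{RWW}, \cite{MN} and \cite{Na}, with negative conclusions under locality assumptions. The earlier examples on simple algebras that we know of all come from the free Fermi gas, by restricting a quasi-free flow to the even CAR algebra or to an invariant subalgebra of it; cf.\ Section 5.2 of \cite{BR}. We know of no earlier example on $\mathcal Z$ or on a purely infinite simple algebra.

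We construct the flow on an inductive limit and then identify the limit by classification. This strategy was used to produce flows on UHF and AF algebras by Matui and Sato, \cite{MS}, by Thomsen, \cite{Th2}, and by Elliott and Thomsen, \cite{ET}. Their flows are periodic and hence far from asymptotically abelian. The rapidly winding maps of spheres below are in the spirit of Fathi and Herman, \cite{FH}, and the control of the traces follows Goodearl, \cite{Go}, and Thomsen, \cite{Th1}. The main difficulty is that commutators must be controlled for all large times at once. We do this by attaching an infinite tensor product to every pseudo-orbit of the Hopf flow, and by embedding the tensor products of one scale exactly into those of the next.

\section{Asymptotically abelian actions}

Homomorphisms between $C^*$-algebras are unital $*$-homomorphisms, traces are tracial states, and actions are point-norm continuous. A $C^*$-algebra is \emph{classifiable} when it is unital, separable, simple, nuclear, $\mathcal Z$-stable and in the UCT class. Such an algebra is purely infinite exactly when its trace space $T(A)$ is empty. An action $\alpha$ of $\mathbb R^d$ on $A$ is \emph{asymptotically abelian} when
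$$
\lim_{|t|\to\infty}\|\alpha_t(a)b-b\alpha_t(a)\|=0\qquad\forall a,b\in A .
$$

\begin{defn}\label{aug}
A unital $C^*$-algebra $A$ is \emph{augmented} when there are a unital subring $R\subseteq\mathbb Q$ and a group homomorphism $\rho:K_0(A)\to R$ such that
\begin{itemize}
\item[(1)] $K_0(A)$ and $K_1(A)$ are $R$-modules,
\item[(2)] $\rho([1])=1$, and
\item[(3)] $\tau_*=\rho$ for every trace $\tau$ on $A$.
\end{itemize}
\end{defn}

The main case is $R=\mathbb Z$, where (1) is automatic. Condition (3) is empty when $A$ has no traces.

\subsection{Products from flows}

Asymptotic abelianness gives a multiplication on $K$-theory. The idea is known from the study of Smale spaces, \cite{Pu}, \cite{KP}. We need only the following form of it.

\begin{lemma}\label{product}
Let $\alpha$ be an asymptotically abelian flow on a separable unital $C^*$-algebra $A$. There are biadditive maps $K_0(A)\times K_i(A)\to K_i(A)$, $i=0,1$, such that $[1]\cdot y=y$ for all $y$, and
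$$
\tau_*(x\cdot y)=\tau_*(x)\tau_*(y)
$$
for all $x,y\in K_0(A)$ and all extremal traces $\tau$.
\end{lemma}

\begin{proof}
The maps $a\otimes b\mapsto a\alpha_t(b)$ define an asymptotic morphism $\mu$ from $A\otimes_{\max}A$ to $A$, and hence a map $\mu_*$ on $K$-theory, \cite{CH}. Let $x\cdot y$ be the image under $\mu_*$ of the exterior product of $x$ and $y$. Since $\alpha_t$ is homotopic to the identity, $[1]\cdot y=y$.

Let $x,y$ be the classes of two projections over $A$, and let $a,b\in A$ be the sums of their diagonal entries. Then $\tau_*(x\cdot y)=\lim_t\tau(a\alpha_t(b))$ and $\tau(\alpha_t(b))=\tau_*(y)$. When $\tau$ is extremal its GNS representation is factorial, so all weak limit points of $\alpha_t(b)$ in that representation are scalars. Hence $\tau(a\alpha_t(b))-\tau(a)\tau(\alpha_t(b))\to0$.
\end{proof}

\section{The main result and its consequences}

\begin{thm}\label{main}
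Let $A$ be a classifiable $C^*$-algebra which is augmented or isomorphic to $\mathcal O_2$, and let $d\geq1$. There is an asymptotically abelian action $\alpha$ of $\mathbb R^d$ on $A$ which leaves every trace invariant.

When $d=1$ it can also be arranged that for every $p\in\mathbb R$ there are central sequences $(x_{1,n})$, $(x_{2,n})$ in $A$, with $x_{1,n}$ and $x_{2,n}$ commuting and normal, such that
\begin{equation}\label{rok}
x_{1,n}^*x_{1,n}+x_{2,n}^*x_{2,n}=1,\qquad \lim_{n\to\infty}\|\alpha_t(x_{i,n})-e^{\mathrm ipt}x_{i,n}\|=0,
\end{equation}
uniformly for $t$ in compact sets.
\end{thm}

The last property implies that $\alpha$ has Rokhlin dimension at most one with commuting towers, in the sense of \cite{HSWW}.

\begin{cor}\label{ssa}
The following $C^*$-algebras have asymptotically abelian actions of $\mathbb R^d$ for all $d$.
\begin{itemize}
\item The strongly self-absorbing $C^*$-algebras in the UCT class, among them $\mathcal Z$, $\mathcal O_2$ and $\mathcal O_\infty$.
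\item The classifiable $C^*$-algebras with a unique trace and no projections other than $0$ and $1$.
\end{itemize}
\end{cor}

\begin{proof}
An algebra of the first kind is either $\mathcal O_2$ or has $K_1=0$ and $(K_0,[1])\simeq(R,1)$ for a subring $R\subseteq\mathbb Q$, \cite{TW}. For the second kind, suppose that $\tau_*(K_0(A))\neq\mathbb Z$. Then $0<\tau_*(x)<1$ for some $x\in K_0(A)$. By strict comparison and stable rank one, \cite{Ro}, $x$ is the class of a non-trivial projection in $A$, contrary to assumption.
\end{proof}

\begin{cor}\label{iff}
Let $A$ be a classifiable $C^*$-algebra with one of the following properties.
\begin{itemize}
\item[(a)] $A$ is purely infinite, $K_0(A)$ is finitely generated, and $[1]$ is zero or has infinite order.
\item[(b)] $A$ is finite and $\tau_*(K_0(A))$ is cyclic for every trace $\tau$.
\item[(c)] $K_0(A)$ is isomorphic to a subgroup of $\mathbb Q$.
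\end{itemize}
Then $A$ has an asymptotically abelian flow if and only if it is augmented or isomorphic to $\mathcal O_2$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{main}. Assume that there is such a flow and consider the product of Lemma \ref{product}. If $[1]=0$, then $K_*(A)=0$, and $A\simeq\mathcal O_2$ by the Kirchberg-Phillips theorem, \cite{Ph}. Assume therefore that $[1]\neq0$.

(a) Modulo torsion, write $[1]=kx$ with $k\geq1$ and $x$ part of a basis. Then $x=[1]\cdot x=k(x\cdot x)$ modulo torsion, so $k=1$. Hence some homomorphism $K_0(A)\to\mathbb Z$ takes $[1]$ to $1$.

(b) For each $x\in K_0(A)$ the affine function $\tau\mapsto\tau_*(x)$ has only rational values, so it is constant. The common range of the maps $\tau_*$ is a cyclic group and a unital subring of $\mathbb R$. It is therefore $\mathbb Z$.

(c) Identify $K_0(A)$ with a subgroup $R\subseteq\mathbb Q$ so that $[1]=1$. Biadditivity forces $x\cdot y=xy$ on $R$. Thus $R$ is a ring, and every trace induces the identity map on it. If $1/k\in R$, the map $y\mapsto(1/k)\cdot y$ is inverse to multiplication by $k$ on $K_1(A)$. So $K_1(A)$ is an $R$-module.
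\end{proof}

Powers and Sakai conjectured that all flows on a UHF algebra are approximately inner, \cite{PS}, and this was disproved in \cite{MS}. The next corollary applies to the CAR algebra and shows that the conjecture fails even for asymptotically abelian flows.

\begin{cor}\label{kms}
Every algebra $A$ as in Theorem \ref{main} has an asymptotically abelian flow with no ground state and no $\beta$-KMS state for $\beta\neq0$. This flow is not approximately inner.
\end{cor}

\begin{proof}
Use \eqref{rok} with $p=-1$ and set
$$
y_{i,n}=\pi^{-1/2}\int_{\mathbb R}e^{-t^2+\mathrm it}\alpha_t(x_{i,n})\,\mathrm dt .
$$
These elements are entire for $\alpha$. By dominated convergence, $\|\alpha_\zeta(y_{i,n})-e^{-\mathrm i\zeta}x_{i,n}\|\to0$ locally uniformly in $\zeta\in\mathbb C$. A $\beta$-KMS state $\omega$ satisfies $\omega(y_{i,n}^*\alpha_{\mathrm i\beta}(y_{i,n}))=\omega(y_{i,n}y_{i,n}^*)$. Summing over $i$ and letting $n\to\infty$ gives $e^\beta=1$. A ground state satisfies $-\mathrm i\omega(y_{i,n}^*\delta_\alpha(y_{i,n}))\geq0$, where $\delta_\alpha$ is the generator, and in the same way this gives $-1\geq0$. Finally, approximately inner flows on unital $C^*$-algebras have ground states, \cite{PS}.
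\end{proof}

\begin{cor}
Every Rokhlin flow on $\mathcal O_2$ or $\mathcal O_\infty$ has an asymptotically abelian cocycle perturbation.
\end{cor}

\begin{proof}
By Theorem C of \cite{Sz}, any two flows of finite Rokhlin dimension with commuting towers on a strongly self-absorbing Kirchberg algebra are cocycle conjugate. Apply this to the given flow and the flow of Theorem \ref{main}.
\end{proof}

\section{Proof of the main result}

\subsection{Tools}

Set $G=\mathbb R^d$. Real coordinate spaces carry the maximum norm, and products of metric spaces the maximum metric. We identify the unit sphere $S^3\subseteq\mathbb C^2$ with the group of unit quaternions $z_1+z_2\mathrm j$, so that multiplication by $e^{\mathrm i\theta}$ is a left translation. For $\zeta\in\mathbb C$ and $k\in\mathbb Z$ put $\zeta^{[k]}=|\zeta|(\zeta/|\zeta|)^k$, with $0^{[k]}=0$.

\begin{lemma}\label{sphere}
There are null-homotopic maps $F_k:S^3\to S^3$, $k\in\mathbb N$, and a non-decreasing function $\varpi$ with $\lim_{r\downarrow0}\varpi(r)=0$, such that
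$$
|F_k(e^{\mathrm i\theta}z)-e^{\mathrm ik\theta}F_k(z)|\leq\varpi(|\theta|)
$$
for all $k$, $\theta$ and $z$.
\end{lemma}

\begin{proof}
Let $S^2=\mathbb C\cup\{\infty\}$ and $\mathbb T$ have the base points $\infty$ and $1$, and let $c:S^2\times\mathbb T\to S^2\wedge\mathbb T\simeq S^3$ be the quotient map. For a based map $g:S^2\to S^2$ define a continuous map $b_g:S^3\to S^3$ by
$$
b_g(z)=c\big(g(z_2/z_1),\,z_1/|z_1|\big),
$$
with the base point as value when $z_1=0$. The map $b_{\id}$ takes the open cell $\{z_1\notin[0,\infty)\}$ homeomorphically onto the complement of the base point, and everything else to the base point. Its degree is therefore $\pm1$, and $b_g=(g\wedge\id)\circ b_{\id}$ has degree $\pm\deg g$. Degrees add under pointwise multiplication in the group $S^3$. We can thus choose $g$, depending on $k$, such that
$$
F_k(z)=(z_1^{[k]},z_2^{[k]})\,b_g(z)
$$
has degree zero. The left side of the asserted inequality equals $|b_g(e^{\mathrm i\theta}z)-b_g(z)|$. So we may let $\varpi(r)$ be the supremum of $|c(\zeta,e^{\mathrm i\theta}u)-c(\zeta,u)|$ over $\zeta\in S^2$, $u\in\mathbb T$ and $|\theta|\leq r$.
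\end{proof}

Set $\Sigma=(S^3)^d$. The eight open sets
\begin{equation}\label{cover}
\{z\in S^3:\ \operatorname{Re}(\zeta z_i)>1/3\},\qquad \zeta^4=1,\ i=1,2,
\end{equation}
cover $S^3$. Let $\cU$ be the cover of $\Sigma$ by their $d$-fold products, and let $W$ be the simplex of probability vectors indexed by $\cU$. Fix a continuous map $w:\Sigma\to W$ such that each coordinate $w_U$ has compact support in $U$.

For $v\in W$ and $\lambda\in[0,1]^\cU$, let $\Xi(v,\lambda)$ be the Lebesgue measure of
$$
\{\lambda'\in[0,1]^\cU:\ v\cdot\lambda'\leq v\cdot\lambda\}.
$$
Hyperplanes are null sets, so $\Xi$ is continuous. The function $\Xi(v,\cdot)$ depends only on the coordinates in $\supp v$. It maps onto $[0,1]$ and takes Lebesgue measure to Lebesgue measure, since it is a random variable without atoms composed with its own distribution function.

Let $D$ be $\mathcal Z$, a UHF algebra of infinite type, the tensor product of one of these with $\mathcal O_\infty$, or $\mathcal O_2$. These algebras are strongly self-absorbing, \cite{TW}, and we use the following facts.
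\begin{itemize}
\item $D$ is classifiable and has at most one trace, denoted $\tr$. Moreover $D^{\otimes I}\simeq D$ for every non-empty countable set $I$.
\item There is a continuous path of homomorphisms $\chi_r:D\to D\otimes D$, $r\in[0,1]$, with $\chi_0(a)=a\otimes1$ and $\chi_1(a)=1\otimes a$. Indeed, by Theorem 2.2 of \cite{DW} the two maps are asymptotically unitarily equivalent through a path of unitaries starting at $1$.
\item $D$ contains a unital copy of $C[0,1]$ on which the trace, if there is one, is Lebesgue measure. This follows from Theorem 2.1 of \cite{Ro}, since $\mathcal Z\subseteq D$.
\end{itemize}
We write $a^{(i)}$ for the element $a$ placed in the factor $i$ of a tensor product, and regard $D^{\otimes I}$ as a subalgebra of $D^{\otimes I'}$ when $I\subseteq I'$. Put $D_0=D^{\otimes(\cU\times\mathbb Z^d)}$ and fix an isomorphism $D\simeq D\otimes D_0$. The copy of $C[0,1]$ in the first factor gives inclusions
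\begin{equation}\label{labels}
C\big([0,1]^I,D_0^{\otimes I}\big)\subseteq D^{\otimes I}
\end{equation}
for all countable sets $I$.

\begin{lemma}\label{paths}
\begin{itemize}
\item[(1)] There is a continuous family of homomorphisms $\kappa_v:D\to D^{\otimes\cU}$, $v\in W$, such that $\kappa_v(D)\subseteq D^{\otimes\supp v}$.
\item[(2)] There are homomorphisms $p^U_s:D\to D_0$, $U\in\cU$, $s\in G$, such that $s\mapsto p^U_s(a)$ is uniformly continuous for all $a$, and $p^U_s(D)$ commutes with $p^V_t(D)$ when $U\neq V$ or $|s-t|\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Use induction on the number of coordinates, setting $\kappa_{((1-r)v,r)}=(\kappa_v\otimes\id)\circ\chi_r$. For $r=1$ this does not depend on $v$, so the family is well defined and continuous.

(2) For $k\in\mathbb Z$ and $s\in[k,k+1]$ let $q_s:D\to D^{\otimes\mathbb Z}$ be $\chi_{s-k}$, placed in the factors $k$ and $k+1$. Define $q_s:D\to D^{\otimes\mathbb Z^d}$ for $s=(s',s_d)\in G$ recursively by $q_s=(q_{s_d})^{\otimes\mathbb Z^{d-1}}\circ q_{s'}$. The range of $q_s$ involves only the factors $k$ with $|k-s|<1$. The family is continuous and commutes with translation by $\mathbb Z^d$, so it is uniformly continuous on each element. Let $p^U_s$ be $q_s$, placed in the factors $\{U\}\times\mathbb Z^d$.
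\end{proof}

For $U\in\cU$, $v\in W$ and $b\in G^\cU$ define
$$
\theta^U(v,b)=\Big(\bigotimes_{V\in\cU}p^U_{b_V}\Big)\circ\kappa_v:\ D\to D_0^{\otimes\supp v}\subseteq D_0^{\otimes\cU}.
$$
This homomorphism depends on $b_V$ only for $V\in\supp v$. Since $\{\kappa_v(a):v\in W\}$ is compact, $(v,b)\mapsto\theta^U(v,b)(a)$ is uniformly continuous for each $a\in D$. Homomorphisms with different superscripts $U$ have commuting ranges.

Finally we need the amalgamation theorem, Theorem 3.1 of \cite{Bl1}: if a $C^*$-algebra $C$ is unitally embedded in both $C_1$ and $C_2$, then $C_1$ and $C_2$ embed unitally in a common $C^*$-algebra in such a way that the two embeddings agree on $C$.

\subsection{Tensor products from pseudo-orbits}

A \emph{base} is a space $M=\Sigma\times Y$, where $Y$ is compact and metric, together with a number $\ell\geq8$ called its \emph{period}. It carries the isometric action
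$$
\sigma_s(z^1,\dots,z^d,y)=(e^{2\pi\mathrm is_1/\ell}z^1,\dots,e^{2\pi\mathrm is_d/\ell}z^d,y)
$$
of $G$. We pull $\cU$ and $w$ back to $M$ without changing the notation, and put $\cU(m)=\{U\in\cU:m\in U\}$.

On the closure of a set \eqref{cover} consider the function $\frac{\ell}{2\pi}\operatorname{Arg}(\zeta z_i)$. Taken in each of the $d$ coordinates these functions define a map $\overline U\to G$ for each $U\in\cU$, and we extend it to a continuous map $\gamma_U:M\to G$. Then $|\gamma_U|<\ell/4$ on $\overline U$, and
\begin{equation}\label{time}
\gamma_U(\sigma_sm)-\gamma_U(m)-s\in\ell\mathbb Z^d\quad\text{when } m,\sigma_sm\in\overline U .
\end{equation}

Set
$$
B(M)=C(M,D^{\otimes\cU}),\qquad E(M)=\{f\in B(M):\ f(m)\in D^{\otimes\cU(m)}\ \forall m\}.
$$
An element $h\,a^{(U)}$ with $h\in C_c(U)$, $a\in D$ and $\|h\|,\|a\|\leq1$ will be called \emph{elementary}. The $C^*$-algebra generated by the elementary elements contains $C(M)$, and its image under evaluation at $m$ is $D^{\otimes\cU(m)}$. By a partition of unity argument it is all of $E(M)$.

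A \emph{$\delta$-orbit} in $M$ is a map $x:G\to M$, not necessarily continuous, such that
$$
\dist(x(t+s),\sigma_sx(t))\leq\delta\qquad\forall t\in G,\ |s|\leq\ell .
$$
When $x(t)\in U$ we put $c_U(t)=t-\gamma_U(x(t))$.

\begin{lemma}\label{sites}
For $0<\eta\leq1/2$ there is a $\delta(M,\eta)>0$ with the following property. Let $x$ be a $\delta(M,\eta)$-orbit and let $x(t),x(t')\in U$. If $|c_U(t)-c_U(t')|\leq3$ or $|t-t'|\leq\ell/4$, then $|c_U(t)-c_U(t')|<\eta$.
\end{lemma}

\begin{proof}
In both cases $|t-t'|\leq\ell$ and $|c_U(t)-c_U(t')|\leq3\ell/4$. By \eqref{time} and compactness there is a $\delta>0$ such that $\gamma_U(\tilde m)-\gamma_U(m)-s$ has distance less than $\eta$ to $\ell\mathbb Z^d$ whenever $m,\tilde m\in\overline U$, $|s|\leq\ell$ and $\dist(\tilde m,\sigma_sm)\leq\delta$. For $m=x(t)$, $\tilde m=x(t')$ and $s=t'-t$ this vector is $c_U(t)-c_U(t')$. The lattice point close to it must be $0$.
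\end{proof}

From now on we consider only $\delta$-orbits with $\delta\leq\delta(M,1/2)$. By Lemma \ref{sites} the condition $|c_U(t)-c_U(t')|\leq3$ is then an equivalence relation on $x^{-1}(U)$. Its classes are the \emph{$U$-sites} of $x$, and $[t]_U$ denotes the class of $t$. A site has diameter less than $\ell$. The values of $c_U$ on different $U$-sites are more than $3$ apart, so there are only countably many sites.

Let $S(x)$ be the disjoint union over $U\in\cU$ of the sets of $U$-sites. Let
$$
j^x_t:D^{\otimes\cU(x(t))}\to D^{\otimes S(x)}
$$
be the embedding which places the factor $U$ at the site $[t]_U$. We use the same notation with $D_0$ in place of $D$. Define homomorphisms
$$
\iota^x_t:E(M)\to D^{\otimes S(x)},\qquad \iota^x_t(f)=j^x_t\big(f(x(t))\big).
$$

\begin{lemma}\label{local}
\begin{itemize}
\item[(1)] The ranges of $\iota^x_t$ and $\iota^x_{t'}$ commute when $|t-t'|\geq\ell$.
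\item[(2)] Let $\cF\subseteq E(M)$ be finite and let $\epsilon>0$. For all sufficiently small $\delta>0$ we have $\|\iota^x_{t+s}(f)-\iota^x_t(f)\|\leq\epsilon$ for all $\delta$-orbits $x$, all $f\in\cF$, $t\in G$ and $|s|\leq\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) No site contains both $t$ and $t'$.

(2) Since the maps are homomorphisms it suffices to consider an elementary element $f=h\,a^{(U)}$. If $x(t)$ and $x(t+s)$ are both in $U$, then $[t]_U=[t+s]_U$ by Lemma \ref{sites}. Whether they are or not, the norm in question is therefore $|h(x(t+s))-h(x(t))|\,\|a\|$. This is uniformly small because $\dist(x(t+s),x(t))\leq2\delta$.
\end{proof}

\subsection{Some homomorphisms $B(M)\to E(M')$}\label{connect}

Let $M=\Sigma\times Y$ be a base with period $\ell$. Let $g:Y'\to Y$ be a continuous map of compact metric spaces. Let $\Gamma_r:M\to M$, $r\in[0,1]$, be a homotopy of maps commuting with $\sigma$, with $\Gamma_0=\id$.

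For an integer $k\geq2$ consider the base $M'=\Sigma\times Y'$ with period $\ell'=k\ell$. Its data will be marked by primes. Set
$$
\Phi=F_k\times\dots\times F_k\times g:\ M'\to M .
$$
By Lemma \ref{sphere},
\begin{equation}\label{equiv}
\dist(\Phi(\sigma'_sm'),\sigma_s\Phi(m'))\leq\varpi(2\pi|s|/\ell').
\end{equation}
For $m'\in M'$ and $\lambda\in[0,1]^\cU$ put
$$
\Psi(m',\lambda)=\Gamma_{\Xi(w(m'),\lambda)}(\Phi(m')).
$$
Given also $s\in G$, put $m=\sigma_s\Psi(m',\lambda)$. Let $\Omega_{s,m',\lambda}:D^{\otimes\cU}\to D_0^{\otimes\cU}$ be the homomorphism whose restriction to the factor $U$ is
\begin{equation}\label{omega}
\theta^U(w(m'),b),\qquad b_V=\gamma'_V(m')+s-\gamma_U(m).
\end{equation}
For $f\in B(M)$ define
$$
\varphi_s(f)(m')(\lambda)=\Omega_{s,m',\lambda}\big(f(m)\big).
$$
This is jointly continuous in $(s,m',\lambda)$. It involves only the coordinates $\lambda_V$ and the tensor factors $V$ for which $w_V(m')>0$. In view of \eqref{labels} we have thus defined a continuous family of homomorphisms
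$$
\varphi_s:B(M)\to E(M'),\qquad s\in G .
$$
The maps $\Omega_{s,m',\lambda}$ are isometric since $D^{\otimes\cU}$ is simple, and they preserve the trace when there is one. The properties of $\Xi$ therefore give
\begin{align}
\|\varphi_0(f)(m')\|&=\max_{r\in[0,1]}\|f(\Gamma_r\Phi(m'))\|,\label{norm}\\
\tr\big(\varphi_0(f)(m')\big)&=\int_0^1\tr\big(f(\Gamma_r\Phi(m'))\big)\,\mathrm dr .\label{trace}
\end{align}
Note also that
\begin{equation}\label{centre}
\varphi_s(h)=\varphi_0(h\circ\sigma_s)\qquad\forall h\in C(M).
\end{equation}

If $y$ is a $\delta'$-orbit in $M'$, the element $\iota^y_t(\varphi_s(f))$ lies in the subalgebra $C([0,1]^{S(y)},D_0^{\otimes S(y)})$ of $D^{\otimes S(y)}$. It can therefore be evaluated at a point of $[0,1]^{S(y)}$. The following lemma is the central step of the proof.

\begin{lemma}\label{key}
Let $M$, $g$ and $\Gamma$ be given, together with a finite set $\cF\subseteq E(M)$ and numbers $\epsilon,N>0$ and $0<\delta\leq\delta(M,1/2)$. There are $k\geq2$ and $\delta'>0$ with the following property. For every $\delta'$-orbit $y$ in $M'$ and every $\lambda\in[0,1]^{S(y)}$ there are a $\delta$-orbit $x$ in $M$ and an embedding $\Theta:D^{\otimes S(x)}\to D_0^{\otimes S(y)}$ such that
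\begin{equation}\label{keyest}
\big\|\Theta(\iota^x_{t+s}(f))-\iota^y_t(\varphi_s(f))(\lambda)\big\|\leq\epsilon
\end{equation}
for all $f\in\cF$, $t\in G$ and $|s|\leq N$.
\end{lemma}

\begin{proof}
Both terms in \eqref{keyest} are homomorphisms as functions of $f$. After changing $\epsilon$ we may therefore assume that $\cF$ consists of elementary elements $h\,a^{(U)}$.

Choose $0<\eta\leq1/2$ such that, for these elements,
\begin{equation}\label{eta}
\|\theta^U(v,b)(a)-\theta^U(\tilde v,\tilde b)(a)\|\leq\epsilon/2\quad\text{when } |v-\tilde v|,\ |b-\tilde b|\leq3\eta .
\end{equation}
Then choose $0<\delta_0\leq\min\{\delta,\delta(M,\eta)\}$ such that $\dist(m,\tilde m)\leq\delta_0$ implies
\begin{equation}\label{delta}
\begin{gathered}
|\gamma_U(m)-\gamma_U(\tilde m)|\leq\eta,\qquad |h(m)-h(\tilde m)|\leq\epsilon/2,\\
m\in\supp h\ \Rightarrow\ \tilde m\in U .
\end{gathered}
\end{equation}
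Neither $\eta$ nor $\delta_0$ depends on $k$.

\emph{The pseudo-orbit $x$.} Given $y$ and $\lambda$, define $\lambda(t)\in[0,1]^\cU$ by letting $\lambda(t)_V$ be the coordinate of $\lambda$ at the site $[t]_V$ when $y(t)\in V$, and $0$ otherwise. Put
$$
v(t)=w(y(t)),\qquad x(t)=\Psi(y(t),\lambda(t)).
$$
We claim that if first $k$ is chosen large and then $\delta'\leq\delta(M',\eta)$ small, the following hold for all $y$ and $\lambda$ whenever $|t-t'|\leq N+\ell$.
\begin{itemize}
\item[(a)] $|v(t)-v(t')|\leq\eta$. If $V\in\supp v(t)\cup\supp v(t')$, then $y(t),y(t')\in V$ and $|c'_V(t)-c'_V(t')|<\eta$; in particular $[t]_V=[t']_V$.
\item[(b)] $\dist(x(t'),\sigma_{t'-t}x(t))\leq\delta_0$.
\end{itemize}
Indeed, we may assume that $N+\ell\leq\ell'/4$, and then
$$
\dist(y(t),y(t'))\leq\delta'+2\pi(N+\ell)/\ell' .
$$
The right side can be made as small as we like. Since $w$ is fixed and $w_V$ has compact support in $V$, (a) follows from Lemma \ref{sites}.

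By (a), $\lambda(t)$ and $\lambda(t')$ agree on $\supp v(t')$. Thus $x(t)=\Gamma_r\Phi(y(t))$ and $x(t')=\Gamma_{r'}\Phi(y(t'))$, where $r=\Xi(v(t),\lambda(t))$ and $r'=\Xi(v(t'),\lambda(t))$. The uniform continuity of $w$ and $\Xi$ makes $|r-r'|$ as small as we like. By \eqref{equiv}, the distance from $\Phi(y(t'))$ to $\sigma_{t'-t}\Phi(y(t))$ is at most
$$
\varpi(2\pi(N+\ell)/\ell')+\dist\big(\Phi(y(t')),\Phi(\sigma'_{t'-t}y(t))\big).
$$
The first term is small for large $k$. Once $k$ is fixed, the second is small for small $\delta'$. Now (b) follows because $\Gamma$ is uniformly continuous, commutes with $\sigma$ and does not depend on $k$. In particular $x$ is a $\delta_0$-orbit.

\emph{The embedding $\Theta$.} In each $U$-site $J$ of $x$ choose a point $t_J$, and define
$$
\Theta_J=j^y_{t_J}\circ\theta^U(v(t_J),b^J),\qquad b^J_V=\gamma'_V(y(t_J))-\gamma_U(x(t_J)).
$$
Note that $b^J_V=c_U(t_J)-c'_V(t_J)$ when $y(t_J)\in V$. The range of $\Theta_J$ is contained in the tensor product of the algebras $p^U_{b^J_V}(D)$, placed at the sites $[t_J]_V$ of $y$, for $V\in\supp v(t_J)$.

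For sites belonging to different $U$ these ranges commute by Lemma \ref{paths}. Let $J\neq K$ be two $U$-sites, and suppose that $[t_J]_V=[t_K]_V$. Then
$$
|b^J_V-b^K_V|\geq|c_U(t_J)-c_U(t_K)|-|c'_V(t_J)-c'_V(t_K)|>3-\eta>2,
$$
so the two algebras placed at this common site commute, again by Lemma \ref{paths}. Hence all the $\Theta_J$ have commuting ranges. As $D$ is nuclear they combine to a homomorphism $\Theta$ on $D^{\otimes S(x)}$, which is injective by simplicity.

\emph{The estimate.} Let $f=h\,a^{(U)}\in\cF$ and $|s|\leq N$. Put $m=\sigma_sx(t)$ and $\tilde m=x(t+s)$, so that $\dist(m,\tilde m)\leq\delta_0$ by (b). If $h(m)=h(\tilde m)=0$, both terms in \eqref{keyest} vanish. Otherwise $m,\tilde m\in U$ by \eqref{delta}. With $J=[t+s]_U$ the two terms are then
$$
h(\tilde m)\,j^y_{t_J}\big(\theta^U(v(t_J),b^J)(a)\big)\quad\text{and}\quad h(m)\,j^y_t\big(\theta^U(v(t),b)(a)\big),
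$$
where $b$ is given by \eqref{omega} with $m'=y(t)$.

Since $|t_J-t|\leq N+\ell$, (a) applies to $t$ and $t_J$. Set $I=\supp v(t)\cup\supp v(t_J)$. The maps $j^y_t$ and $j^y_{t_J}$ agree on $D_0^{\otimes I}$, and for $V\in I$,
$$
b_V-b^J_V=\big(\gamma_U(\tilde m)-\gamma_U(m)\big)+\big(c_U(t+s)-c_U(t_J)\big)+\big(c'_V(t_J)-c'_V(t)\big).
$$
Each bracket has norm at most $\eta$, by \eqref{delta}, Lemma \ref{sites} and (a), respectively. The coordinates of $b$ and $b^J$ outside $I$ play no role. So \eqref{keyest} follows from \eqref{eta} and \eqref{delta}.
\end{proof}

The homotopy $\Gamma$ is still at our disposal, and we use it to control ideals and traces. Let $M=\Sigma\times P\times\Delta$, where $P$ is a compact connected polyhedron with a base point $q_0$ and $\Delta$ is a finite-dimensional simplex. Define $\Lambda:C(M,\mathbb R)\to\Aff\Delta$ by requiring that
$$
\Lambda(h)(e)=\int_\Sigma h(z,q_0,e)\,\mathrm dz
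$$
at each vertex $e$ of $\Delta$. The integral is with respect to the Haar probability measure.

\begin{lemma}\label{mixing}
Let $H\subseteq C(M,\mathbb R)$ be finite and let $\epsilon>0$. There is a homotopy $\Gamma_r:M\to M$ of maps commuting with $\sigma$, with $\Gamma_0=\id$, such that for all $m=(z,q,v)\in M$,
\begin{itemize}
\item[(1)] $\{\Gamma_r(m):r\in[0,1]\}$ is $\epsilon$-dense in $M$, and
\item[(2)] $\big|\int_0^1h(\Gamma_r(m))\,\mathrm dr-\Lambda(h)(v)\big|\leq\epsilon$ for all $h\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of maps $(z,q,v)\mapsto(zu,f(q),g(v))$, where $u\in\Sigma$, $f:P\to P$ is homotopic to the identity and $g:\Delta\to\Delta$ is continuous. It is path connected in the uniform topology, and its elements commute with $\sigma$. We first choose a finitely supported probability distribution for each of $u$, $f$ and $g$.

For $u$ take an approximation to the Haar measure. By equicontinuity the mean of $h(zu,q,v)$ is then uniformly close to $\int_\Sigma h(z',q,v)\,\mathrm dz'$.

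Given $q,q'\in P$, there is a map $f$ homotopic to the identity which takes both $q_0$ and a neighbourhood of $q$ to $q'$. To see this, triangulate $P$ so that $q$ and $q_0$ are vertices and the closed star $L$ of $q$ misses $q_0$ unless $q=q_0$. The inclusion of $L\cup\{q_0\}$ is homotopic to the constant map $q'$, and the homotopy extends to $P$. By compactness there are such maps $f_1,\dots,f_l$, all fixing $q_0$, with the property that each point of $P$ is taken to $q_0$ by one of them. Let $f$ be the composition of $n$ maps chosen independently and uniformly from this list. For every $q$ the probability that $f(q)=q_0$ is at least $1-(1-1/l)^n$.

Use barycentric coordinates on $\Delta$. For $1\leq j\leq n$ let the $i$'th coordinate of $g_j(v)$ be $n$ times the length of
$$
\big[\tfrac{j-1}{n},\tfrac jn\big]\cap[v_0+\dots+v_{i-1},\,v_0+\dots+v_i].
$$
The mean of $g_1(v),\dots,g_n(v)$ is $v$, and all but at most $\dim\Delta$ of these points are vertices. Let $g$ be uniformly distributed on $g_1,\dots,g_n$.

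For large $n$ the product $\nu$ of the three distributions is a finitely supported probability measure on $\mathcal H$ such that $|\int h(\xi(m))\,\mathrm d\nu(\xi)-\Lambda(h)(v)|\leq\epsilon/2$ for all $m$ and all $h\in H$. There is also a finite set $\mathcal H_0\subseteq\mathcal H$ such that $\{\xi(m):\xi\in\mathcal H_0\}$ is $\epsilon$-dense for every $m$. It is obtained by letting $u$, the target $q'$ above and a constant map $g$ run through finite $\epsilon$-dense sets.

Let $\Gamma$ be a path in $\mathcal H$ which starts at the identity and visits all points of $\mathcal H_0\cup\supp\nu$. Parametrize it so that it rests at each $\xi\in\supp\nu$ for a time sufficiently close to $\nu(\{\xi\})$.
\end{proof}

\subsection{The action on the inductive limit}\label{limit}

Let $\pi_n:P_{n+1}\to P_n$ be continuous maps between compact connected polyhedra, and let $g_n:\Delta_{n+1}\to\Delta_n$ be affine maps between finite-dimensional simplices. They will be specified in the last subsection. Put
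$$
M_n=\Sigma\times P_n\times\Delta_n,\quad B_n=B(M_n),\quad E_n=E(M_n),\quad \epsilon_n=2^{-n}.
$$
Let $\Lambda_n$ be the map $\Lambda$ for $M_n$, and define $\psi_n:C(M_n,\mathbb R)\to C(M_{n+1},\mathbb R)$ by
$$
\psi_n(h)(z,q,v)=\Lambda_n(h)(g_n(v)).
$$
Fix a dense sequence in each $B_n$ and in each $C(M_n,\mathbb R)$.

We choose recursively periods $\ell_n$, starting with $\ell_1=8$, finite sets $\cF_n\subseteq E_n$ and $H_n\subseteq\cF_n\cap C(M_n,\mathbb R)$, numbers $\delta_n>0$ and homotopies $\Gamma^n$ on $M_n$. With $g=\pi_n\times g_n$, Section \ref{connect} then gives maps $\Phi_n:M_{n+1}\to M_n$ and $\varphi^n_s:B_n\to E_{n+1}$. Write $\phi_n=\varphi^n_0$ and
$$
\hat\phi_n(h)=\int_0^1h\circ\Gamma^n_r\circ\Phi_n\,\mathrm dr,\qquad h\in C(M_n,\mathbb R).
$$
Compositions from stage $i$ to stage $n$ are denoted by $\phi_{i,n}$, $\hat\phi_{i,n}$ and $\psi_{i,n}$. When $\ell_n$ and all earlier data are known, we proceed as follows.
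\begin{itemize}
\item[(A)] Let $H_n$ contain $\hat\phi_{n-1}(H_{n-1})$ and $\psi_{n-1}(H_{n-1})$. Let it also contain, for all $i<n$, the images under $\hat\phi_{i,n}$ and $\psi_{i,n}$ of the first $n$ terms of the dense sequence in $C(M_i,\mathbb R)$.
\item[(B)] Let $\cF_n$ contain $H_n$, $\phi_{n-1}(\cF_{n-1})$ and an $\epsilon_{n-1}$-dense subset of the compact set $\{\varphi^{n-1}_s(f):f\in\cF_{n-1},\ |s|\leq n-1\}$. Let it also contain, for all $i<n$, the images under $\phi_{i,n}$ of the first $n$ terms of the dense sequence in $B_i$. If $d=1$, include the functions $z_1^{[j]}$ and $z_2^{[j]}$ with $|j|\leq n\ell_n$.
\item[(C)] Choose $\delta_n\leq\delta(M_n,1/2)$ by (2) of Lemma \ref{local} for $\cF_n$ and $\epsilon_n$. Take it no larger than the number $\delta'$ obtained in (E) at the previous stage.
\item[(D)] Use Lemma \ref{mixing} to choose $\Gamma^n$ such that (2) of that lemma holds for $H_n$ and $\epsilon_n$, and such that $\max_r\|f(\Gamma^n_r(m))\|\geq\|f\|-\epsilon_n$ for all $f\in\cF_n$ and $m\in M_n$.
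\item[(E)] Apply Lemma \ref{key} with $\cF_n$, $\epsilon_n$, $N=n$ and $\delta_n$ to get $k$ and $\delta'$. Put $\ell_{n+1}=k\ell_n$.
\end{itemize}
Conditions which refer to stage $0$ are void. Set
$$
B=\varinjlim(B_n,\phi_n).
$$
The sets $\phi_{n,\infty}(\cF_n)$ increase with $n$ and their union is dense in $B$.

\begin{lemma}\label{simple}
$B$ is classifiable and $B\otimes D\simeq B$.
\end{lemma}

\begin{proof}
Since $B_n\simeq C(M_n)\otimes D$, the algebra $B$ is separable, nuclear and in the UCT class. It is $D$-stable by Corollary 3.4 of \cite{TW}, and hence $\mathcal Z$-stable.

Let $Q$ be a non-zero quotient map of $B$. As $D$ is simple, there is a point $m'\in M_{n+1}$ such that $\|Q(\phi_{n+1,\infty}(b))\|\geq\|b(m')\|$ for all $b\in B_{n+1}$. By \eqref{norm} and (D),
$$
\|Q(\phi_{n,\infty}(f))\|\geq\|f\|-\epsilon_n\geq\|\phi_{n,\infty}(f)\|-\epsilon_n
$$
for all $f\in\cF_n$. Thus $Q$ is isometric on a dense set, and $B$ is simple.
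\end{proof}

\begin{lemma}\label{ambient}
There are a unital $C^*$-algebra $C\neq0$ and homomorphisms $\iota^i_t:E_i\to C$, $i\in\mathbb N$, $t\in G$, such that for all $t$ and all $f\in\cF_i$,
\begin{itemize}
\item[(i)] $\iota^i_t(E_i)$ commutes with $\iota^i_{t+s}(E_i)$ when $|s|\geq\ell_i$,
\item[(ii)] $\|\iota^i_{t+s}(f)-\iota^i_t(f)\|\leq\epsilon_i$ when $|s|\leq\delta_i$, and
\item[(iii)] $\|\iota^i_{t+s}(f)-\iota^{i+1}_t(\varphi^i_s(f))\|\leq\epsilon_i$ when $|s|\leq i$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove the following statement by induction on $n$. For every $\delta_n$-orbit $x$ in $M_n$ there is a $C^*$-algebra containing $D^{\otimes S(x)}$ unitally, together with homomorphisms $\iota^i_t$, $i\leq n$, into it, such that $\iota^n_t=\iota^x_t$, (i) and (ii) hold for $i\leq n$, and (iii) holds for $i<n$.

For $n=1$ this is Lemma \ref{local}. Assume it for $n$, and let $y$ be a $\delta_{n+1}$-orbit in $M_{n+1}$. For each $\lambda\in[0,1]^{S(y)}$, Lemma \ref{key} gives a $\delta_n$-orbit $x_\lambda$ and an embedding $\Theta_\lambda$. Amalgamate the algebra which the induction hypothesis provides for $x_\lambda$ with $D_0^{\otimes S(y)}$ over $D^{\otimes S(x_\lambda)}$, using $\Theta_\lambda$. Call the result $C_\lambda$.

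The homomorphisms for the various $\lambda$ combine to homomorphisms $\iota^i_t:E_i\to\prod_\lambda C_\lambda$, $i\leq n$, which satisfy the same conditions. Evaluation at the points $\lambda$ embeds $C([0,1]^{S(y)},D_0^{\otimes S(y)})$ in $\prod_\lambda C_\lambda$. Amalgamate $\prod_\lambda C_\lambda$ with $D^{\otimes S(y)}$ over this subalgebra, and put $\iota^{n+1}_t=\iota^y_t$. Then (iii) for $i=n$ follows by taking the supremum over $\lambda$ in \eqref{keyest}. Conditions (i) and (ii) for $i=n+1$ follow from Lemma \ref{local} and (C). This completes the induction.

For each $n$ apply the statement to a true orbit of $\sigma$ in $M_n$, and let $C_n$ be the resulting algebra. Then $C=\prod_nC_n/\bigoplus_nC_n$, with the induced homomorphisms, has the required properties.
\end{proof}

\begin{lemma}\label{action}
There is an asymptotically abelian action $\alpha$ of $G$ on $B$ such that
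\begin{equation}\label{approx}
\|\alpha_s(\phi_{n,\infty}(f))-\phi_{n+1,\infty}(\varphi^n_s(f))\|\leq6\epsilon_n
\end{equation}
for all $f\in\cF_n$ and $|s|\leq n$.
\end{lemma}

\begin{proof}
Let $\ell^\infty(G,C)$ be the $C^*$-algebra of all bounded functions $G\to C$, with the translations $(T_sb)(t)=b(t+s)$. Consider $\iota^n=(\iota^n_t)_{t\in G}$ as a homomorphism $E_n\to\ell^\infty(G,C)$. By (iii) with $s=0$ and (B), the sequence $\iota^m(\phi_{n,m}(f))$, $m>n$, converges for a dense set of $f\in B_n$, and hence for all $f \in B_n$. The limits define a homomorphism $\iota:B\to\ell^\infty(G,C)$ with
\begin{equation}\label{close}
\|\iota(\phi_{n,\infty}(f))-\iota^n(f)\|\leq2\epsilon_n\qquad\forall f\in\cF_n .
\end{equation}
It is isometric because $B$ is simple.

Let $f\in\cF_n$ and $|s|\leq n$, and put $b=\varphi^n_s(f)$. By \eqref{close} and (iii),
$$
\|T_s\iota(\phi_{n,\infty}(f))-\iota^{n+1}(b)\|\leq3\epsilon_n .
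$$
Since $b$ is within $\epsilon_n$ of $\cF_{n+1}$,
$$
\|\iota^{n+1}(b)-\iota(\phi_{n+1,\infty}(b))\|\leq2\epsilon_n+2\epsilon_{n+1}=3\epsilon_n .
$$
The sets $\phi_{n,\infty}(\cF_n)$ increase to a dense set, so these estimates show that $T_s\iota(B)\subseteq\iota(B)$ for all $s\in G$. Hence $\alpha_s=\iota^{-1}\circ T_s\circ\iota$ defines a group of automorphisms of $B$, and \eqref{approx} holds.

Let $a,a'\in\phi_{n,\infty}(\cF_n)$ and let $m\geq n$. By \eqref{close} and (ii), $\|\alpha_s(a)-a\|\leq5\epsilon_m$ when $|s|\leq\delta_m$. By \eqref{close} and (i),
$$
\|[\alpha_s(a),a']\|\leq4\epsilon_m(\|a\|+\|a'\|+2\epsilon_m)
$$
for all $s$ with $|s|\geq\ell_m$. Since $m$ is arbitrary, it follows by density that $\alpha$ is continuous and asymptotically abelian.
\end{proof}

Together with \eqref{centre}, the estimate \eqref{approx} gives
\begin{equation}\label{approxc}
\|\alpha_s(\phi_{n,\infty}(h))-\phi_{n,\infty}(h\circ\sigma_s)\|\leq6\epsilon_n
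\end{equation}
for $h\in\cF_n\cap C(M_n)$ and $|s|\leq n$.

\begin{lemma}\label{towers}
When $d=1$, the flow $\alpha$ has the last property stated in Theorem \ref{main}.
\end{lemma}

\begin{proof}
Since $\ell_n\to\infty$ there are integers $j_n$ with $|j_n|\leq n\ell_n$ and $2\pi j_n/\ell_n\to p$. Put $x_{i,n}=\phi_{n,\infty}(z_i^{[j_n]})$. These elements come from the centre of $B_n$, so they are normal, commute with each other and form central sequences. We have $|z_1^{[j]}|^2+|z_2^{[j]}|^2=1$ and $z_i^{[j]}\circ\sigma_t=e^{2\pi\mathrm ijt/\ell_n}z_i^{[j]}$. Thus \eqref{rok} follows from \eqref{approxc}.
\end{proof}

\subsection{Identifying the limit by classification}

Put $P=\varprojlim(P_n,\pi_n)$ and $\Delta=\varprojlim(\Delta_n,g_n)$. When $D\neq\mathcal O_2$ we identify $(K_0(D),[1])$ with $(R,1)$, where $R$ is a subring of $\mathbb Q$.

\begin{lemma}\label{ktheory}
Assume that $D\neq\mathcal O_2$. There is an isomorphism $K_*(B)\simeq K^*(P)\otimes R$ which takes $[1]$ to $[1]\otimes1$. Under it, every trace of $B$ induces the map $\operatorname{rank}\otimes\id:K^0(P)\otimes R\to R$.
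\end{lemma}

\begin{proof}
By the K\"unneth theorem $K_*(B_n)=K^*(M_n)\otimes R$, and the inclusion $C(M_n)\subseteq B_n$ induces $x\mapsto x\otimes1$. Replacing $\Xi$ by $u\Xi$, $u\in[0,1]$, in the definition of $\Psi$ gives a homotopy between the restriction of $\phi_n$ to $C(M_n)$ and the map $h\mapsto h\circ\Phi_n$. Additive maps between $R$-modules are $R$-linear, so $(\phi_n)_*=\Phi_n^*\otimes\id$.

The maps $F_k$ are null-homotopic and $\Delta_n$ is contractible. Therefore $\Phi_n$ is homotopic to a composition
$$
M_{n+1}\longrightarrow P_{n+1}\overset{\pi_n}{\longrightarrow}P_n\longrightarrow M_n,
$$
where the first map is the projection and the last is a section of the projection. It follows that $\varinjlim K^*(M_n)\simeq\varinjlim K^*(P_n)=K^*(P)$, by an isomorphism which preserves the unit and the rank. As $M_n$ is connected, every trace of $B_n$ induces $\operatorname{rank}\otimes\id$ on $K_0(B_n)$.
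\end{proof}

\begin{lemma}\label{traces}
Assume that $D$ has a trace. Then $T(B)$ is affinely homeomorphic to $\Delta$, and every trace of $B$ is $\alpha$-invariant.
\end{lemma}

\begin{proof}
The traces of $B_n$ correspond to the probability measures on $M_n$. By \eqref{trace}, $\Aff T(B)$ is the inductive limit of the complete order unit spaces $C(M_n,\mathbb R)$ under the maps $\hat\phi_n$. The map $\psi_n$ has its range in $\Aff\Delta_{n+1}$ and restricts to $h\mapsto h\circ g_n$ on $\Aff\Delta_n$. The inductive limit under the maps $\psi_n$ is therefore $\Aff\Delta$.

By (D), $\|\hat\phi_n(h)-\psi_n(h)\|\leq\epsilon_n$ for $h\in H_n$. Together with (A) this shows that the formula
$$
\psi_{n,\infty}(h)\ \mapsto\ \lim_{m\to\infty}\hat\phi_{m,\infty}(\psi_{n,m}(h))
$$
defines a positive unital map $\Aff\Delta\to\Aff T(B)$. The same formula with $\psi$ and $\hat\phi$ interchanged defines its inverse. Hence $T(B)\simeq\Delta$.

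Let $h$ be a term of the dense sequence in $C(M_n,\mathbb R)$. For large $m$ the function $\psi_{n,m}(h)$ belongs to $H_m$ and is $\sigma$-invariant. By \eqref{approxc} the elements $b_m=\phi_{m,\infty}(\psi_{n,m}(h))$ satisfy $\|\alpha_s(b_m)-b_m\|\to0$. So the function $\tau\mapsto\lim_m\tau(b_m)$ takes the same value at $\tau$ and $\tau\circ\alpha_s$. These functions are dense in $\Aff T(B)$, and therefore $\tau\circ\alpha_s=\tau$.
\end{proof}

We use the classification theorem in the following form. Two classifiable $C^*$-algebras are isomorphic when there are isomorphisms between their groups $(K_0,[1])$ and $K_1$ and an affine homeomorphism between their trace spaces, compatible with the pairing of $K_0$ and traces. Without traces this is the Kirchberg-Phillips theorem, \cite{Ph}. With traces it is Corollary D of \cite{CETWW}, which rests on \cite{GLN}, \cite{EGLN} and \cite{TWW}; the order on $K_0$ is determined by the pairing, \cite{Ro}.

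Let $A$ be as in Theorem \ref{main}. If $A\simeq\mathcal O_2$, take $D=\mathcal O_2$ and let all $P_n$ and $\Delta_n$ be points. By Lemma \ref{simple}, $B$ is classifiable with no traces and zero $K$-theory, so $B\simeq A$.

Assume that $A$ is augmented, with $R$ and $\rho$ as in Definition \ref{aug}. Choose $D$ with $K_0(D)=R$, finite if $A$ is finite and purely infinite otherwise. The map $\rho$ is $R$-linear, so $K_0(A)=R[1]\oplus\ker\rho$ as $R$-modules.

Every pair of countable abelian groups is the $K$-theory of a separable commutative $C^*$-algebra; see Section 23.10 of \cite{Bl2}. Choose $X$ such that $K_0(C_0(X))\simeq\ker\rho$ and $K_1(C_0(X))\simeq K_1(A)$. Let $P$ be the one-point compactification of $X\times\mathbb R^2$. It is compact, connected and metrizable, so by Freudenthal's theorem, \cite{Fr}, it is the inverse limit of a sequence of compact connected polyhedra $P_n$. Moreover,
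$$
K^0(P)\otimes R\simeq R\oplus\ker\rho\simeq K_0(A),\qquad K^1(P)\otimes R\simeq K_1(A),
$$
where the units correspond and $\operatorname{rank}\otimes\id$ corresponds to $\rho$.

If $A$ is purely infinite, let all $\Delta_n$ be points; then $B\simeq B\otimes D$ has no traces. If $A$ is finite, $T(A)$ is a metrizable Choquet simplex. By a theorem of Lazar and Lindenstrauss, \cite{LL}, it is the inverse limit of a sequence of finite-dimensional simplices $\Delta_n$ under affine maps.

With these choices, Lemmas \ref{simple}, \ref{ktheory} and \ref{traces} and the classification theorem give $B\simeq A$. Transport $\alpha$ to $A$ by an isomorphism. By Lemmas \ref{action}, \ref{towers} and \ref{traces} it has all the properties asserted in Theorem \ref{main}. \qed

\end{document}
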